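# A short proof, and a correction, of the relations among the two-center $J^+$-invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cieliebak, Frauenfelder and Zhao introduced four $J^+$-type invariants of periodic orbits of planar two-center Stark–Zeeman systems and described the relations among them. We give a short proof of invariance, of the relations, and of the fact that there are no others. A single formula expresses each invariant as a sum over the faces of the original curve, and a single operation, adding a pair of small curls, realizes all admissible values. One independence claim of the original paper turns out to be false: if the winding numbers about the two centers have different parities, then $\mathcal J_{E,M}=2\mathcal J_0-1$.

## 1. The theorem

### Definitions

A *curve* is an oriented immersed circle in $\mathbb C$ whose only multiple points are transverse double points. Its *faces* are the components of its complement in the Riemann sphere. They are discs, and by Euler's formula there are two more faces than double points.

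We write $W_\Gamma(z)$ for the winding number of $\Gamma$ about $z$, with $W_\Gamma(\infty)=0$. It is greater by one on the left of an arc than on the right. A *left* (*right*) *curl* is a small loop added on the left (right) side of an arc. It changes the rotation number $r$ by $+1$ ($-1$).

Arnold's invariant $J^+$ [A] is unchanged by isotopies, inverse self-tangencies and triple points. It increases by $2$ at a direct self-tangency that creates two double points. On the *standard curves* it equals $0$ for the figure eight and $-2k$ for a circle with $k$ interior curls. By the Whitney–Graustein theorem [W], every curve is regularly homotopic to a standard curve. Hence these rules determine $J^+$, and $J^+$ is even.

Put the two centers at $E=-1$ and $M=1$. Let $K\subset\mathbb C\setminus\{E,M\}$ be a curve with winding numbers $w_E,w_M$ about them. Consider the identity, the two Levi-Civita maps and the Birkhoff map:
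$$p_0(z)=z,\qquad p_E(z)=z^2-1,\qquad p_M(z)=z^2+1,\qquad p_B(z)=\tfrac12(z+z^{-1}).$$
The last three have inverses $\sqrt{q+1}$, $\sqrt{q-1}$ and $q+\sqrt{q^2-1}$. So a loop lifts to a closed loop under $p_E$, $p_M$, $p_B$ exactly when $w_E$, $w_M$, $w_E+w_M$, respectively, is even.

Let $\Gamma_j$ be a lift of $K$ under $p_j$, continued until it closes up, and put $W_j=W_{\Gamma_j}$. Define
$$\mathcal J_j=J^+(\Gamma_j)+\tfrac12\sum_z W_j(z)^2\qquad(j=0,E,M,B),$$
where $z$ runs over the preimages of $E$ and $M$ that are not critical points of $p_j$. In particular $\mathcal J_0=J^+(K)+\frac12(w_E^2+w_M^2)$ and $\mathcal J_B=J^+(\Gamma_B)$. Finally, put
$$n=|W_B(0)|,\qquad \mathcal J_{E,M}=[\mathcal J_B]\in 2\mathbb Z/2n\mathbb Z .$$
The quantities $\mathcal J_0,\mathcal J_E,\mathcal J_M,(\mathcal J_{E,M},n)$ are the invariants of [CFZ].

A *two-center Stark–Zeeman homotopy* consists of isotopies in $\mathbb C\setminus\{E,M\}$ and finitely many of the following moves and their inverses:

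* passage through an inverse self-tangency or a triple point;
* birth of a curl in the unbounded face;
* *collision*, that is, passage through a cusp at a center $P$. In a small disc about $P$, an arc with $P$ on its right acquires a left curl enclosing $P$, or the same happens with left and right exchanged. The winding number about $P$ changes by $\pm2$.

**Theorem.**

**(a)** *The quantities $\mathcal J_0,\mathcal J_E,\mathcal J_M,\mathcal J_{E,M},n$ do not depend on the lifts chosen, and they are invariant under two-center Stark–Zeeman homotopies.*

**(b)** *They satisfy the following relations.*

| $w_E,\ w_M$ | $n$ | $\mathcal J_0 \bmod 2$ | further relations |
|---|---|---|---|
| even, even | even | $0$ | $\mathcal J_E\equiv\mathcal J_M\equiv \frac n2 \pmod 2$ and $\mathcal J_0+\mathcal J_E+\mathcal J_M+\mathcal J_{E,M}\equiv n \pmod 4$ |
| odd, even | $0$ | $\frac12$ | $\mathcal J_E=\mathcal J_{E,M}=2\mathcal J_0-1$ and $\mathcal J_M\equiv\frac12\pmod 2$ |
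| even, odd | $0$ | $\frac12$ | $\mathcal J_M=\mathcal J_{E,M}=2\mathcal J_0-1$ and $\mathcal J_E\equiv\frac12\pmod 2$ |
| odd, odd | odd | $1$ | $\mathcal J_E=\mathcal J_M=2\mathcal J_0-1$ |

**(c)** *There are no other relations. Let $w_E,w_M,r\in\mathbb Z$, $n\in\mathbb N_0$, $\mathcal J_0,\mathcal J_E,\mathcal J_M\in\frac12\mathbb Z$ and $\mathcal J_{E,M}\in2\mathbb Z/2n\mathbb Z$ satisfy the table. Then some curve has all these values. Such a curve exists in every free homotopy class of loops in $\mathbb C\setminus\{E,M\}$ with the given $w_E,w_M,n$.*

### Previous results

The one-center theory is due to Cieliebak, Frauenfelder and van Koert [CFK]. The two-center results are due to Cieliebak, Frauenfelder and Zhao [CFZ]. All statement numbers and comments below refer to the arXiv version of that paper.

Part (a) is their Propositions 6.2, 6.4 and 6.9. Part (b), except for the relation $\mathcal J_{E,M}=2\mathcal J_0-1$, is their Lemmas 6.10 and 6.14, Propositions 6.17 and 6.19, and Corollary 6.23. Realization in the first and last rows is their Propositions 6.18 and 6.24.

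I know of no other proof, and the later paper [HK] quotes these results from [CFZ]. That proof uses the one-center theorems, Arnold's spherical invariant, a classification of loops modulo collisions, a formula for "interior connected sums", and three separate constructions by iterated sums. Viro's formula [V], our starting point, has been used to compute Stark–Zeeman invariants of particular families of curves in [KK, M, HK].

### What is new

1. **A simpler proof.** It uses none of the ingredients of [CFZ] just listed. Beyond the defining properties of $J^+$, it needs only Euler characteristics and the argument principle. One construction proves (c) in all four rows.
2. **A correction.** Proposition 6.22 of [CFZ] asserts that $\mathcal J_0,\mathcal J_M,\mathcal J_{E,M}$ are independent in the second row. This is false, and the Theorem gives the exact range instead (see §7). All their other statements listed above are proved in full.
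3. **Two refinements.** The congruence modulo $4$ comes from an exact identity, equation (6) below. Realization holds in each free homotopy class.

## 2. Viro's formula

The four corners at a double point $v$ of a curve $\Gamma$ have winding numbers $k+1,k,k-1,k$ for some integer $k$. Write $W=W_\Gamma$ and put $W(v)=k$. The following formula is Viro's [V], and the curl rule appears in [CFK]. We include the short verification.

**Lemma 1.** *With $v$ running over the double points and $f$ over the faces,*
$$J^+(\Gamma)=1+\sum_v\bigl(1+W(v)^2\bigr)-\sum_f W(f)^2. \tag{1}$$
*A left (right) curl added in a face of winding number $k$ changes $J^+$ by $-2k$ (by $+2k$).*

*Proof.* Let $V$ be the right side of (1). A curl creates a double point with $W=k$ and a face with $W=k\pm1$. So it changes $V$ by $1+k^2-(k\pm1)^2=\mp2k$. Since $V=0$ on a circle, $V=J^+$ on the standard curves.

A self-tangency creates two double points with the same value $W=k$, and two additional faces. These faces have winding numbers $k,k$ if the tangency is direct, and $k+1,k-1$ if it is inverse. So $V$ changes by $2$ or $0$, respectively.

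Near a triple point, let $s_a=\frac12$ or $-\frac12$ according as the small triangle lies to the left or right of the $a$-th strand. The triangle has $W=c+s_1+s_2+s_3$ and its vertices have $W=c+s_a$, where $c$ is the mean winding number of the six surrounding sectors. The move reverses all three signs. This does not change $\sum_a(c+s_a)^2-(c+\sum_a s_a)^2$, because the linear terms cancel. Hence $V=J^+$. ∎

Call a corner *coherent* if it lies on the left of both strands or on the right of both. For a face $f$ of a curve, or of a generic union of curves, put
$$\kappa(f)=\chi(f)-\tfrac12\,\#\{\text{coherent corners of }f\}.$$
The two coherent corners at a double point have winding numbers $k\pm1$, and $1+k^2=\frac12(k+1)^2+\frac12(k-1)^2$. So (1) becomes
$$J^+(\Gamma)=1-\sum_f\kappa(f)\,W(f)^2. \tag{2}$$
Face weights of this kind are familiar as the gleams of Turaev's shadows; compare Polyak [P].

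We also use the argument principle. For a nonconstant rational map $\pi$ and a loop $\gamma$ avoiding its poles,
$$W_{\pi\circ\gamma}(q)=\sum_{\pi(z)=q}W_\gamma(z)-\sum_{\pi(z)=\infty}W_\gamma(z). \tag{3}$$
Here and below, sums over a fiber are taken with multiplicity.

## 3. One formula for all the invariants

We add one auxiliary map, Lemaître's regularization [L]:
$$p_L(z)=\tfrac12(z^2+z^{-2}).$$
For a lift $\Gamma_L$ of $K$ under $p_L$, with winding function $W_L$, put $\mathcal J_L=J^+(\Gamma_L)-W_L(0)^2$.

For each face $f$ of $K$ define
$$\mu(f)=\kappa(f)-\tfrac12\,\#\bigl(f\cap\{E,M\}\bigr).$$
Thus a center counts exactly like a coherent corner. For $q\notin K$ define
$$F_j(q)=\sum_{p_j(z)=q}W_j(z)^2.$$
This function is constant on each face of $K$.

**Lemma 2.** *For $j=0,E,M,B,L$, with $f$ running over the faces of $K$,*
$$\mathcal J_j=1-\sum_f\mu(f)\,F_j(f). \tag{4}$$

*Proof.* The full preimage $G=p_j^{-1}(K)$ is a generic union of curves, one of which is $\Gamma_j$. We first check that $\kappa$ is additive when a face $\Phi$ of $\Gamma_j$ is cut into faces $g$ of $G$.

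Suppose that $\Phi$ contains $a$ double points of $G$, and that the edges of $G$ inside $\Phi$ have $b$ ends on $\Gamma_j$. There are then $(4a+b)/2$ such edges, apart from circles, which do not affect Euler characteristics. Hence
$$\sum_g\chi(g)=\chi(\Phi)+a+\tfrac b2 .$$
The faces $g$ have $2a+b$ more coherent corners than $\Phi$, namely two at each interior double point and one at each end on $\Gamma_j$. So $\sum_g\kappa(g)=\kappa(\Phi)$, and formula (2) for $\Gamma_j$ may be summed over the faces of $G$.

Each face $g$ of $G$ is a branched cover of a face $f$ of $K$, of some degree $d$. It has $d$ times as many coherent corners as $f$. All critical points of $p_j$ are simple, so Riemann–Hurwitz gives
$$\kappa(g)=d\,\kappa(f)-\#\{\text{critical points in }g\}.$$
Substituting into (2),
$$J^+(\Gamma_j)=1-\sum_f\kappa(f)F_j(f)+\sum_{z\text{ critical}}W_j(z)^2 .$$

Every finite critical point lies over $E$ or $M$, except for $0$ when $j=L$, whose term is subtracted in the definition of $\mathcal J_L$. A critical point has multiplicity two in its fiber. So the remaining critical terms, together with the terms $\frac12W_j(z)^2$ in the definition of $\mathcal J_j$, add up to $\frac12F_j(E)+\frac12F_j(M)$. This gives (4). ∎

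## 4. Invariance: proof of (a)

Put $\nu=W_B(0)$, so that $n=|\nu|$.

*Choice of lift.* For $j=E,M$ the other lift is $-\Gamma_j$, which has the same $F_j$. For $j=B$ it is $\Gamma'=1/\Gamma_B$, and (3) gives $W_{\Gamma'}(1/z)=W_B(z)-\nu$. In particular $W_{\Gamma'}(0)=-\nu$, so $n$ is unchanged. There are two more faces than double points, so (1) gives
$$J^+(\Gamma')-J^+(\Gamma_B)=2\nu\Bigl(\sum_fW_B(f)-\sum_vW_B(v)\Bigr)-2\nu^2\in2n\mathbb Z,$$
where the sums run over the faces and double points of $\Gamma_B$.

*Inverse self-tangencies and triple points.* These lift to moves of the same kind or to isotopies, away from the preimages of $E,M,\infty$. They change nothing.

*A curl in the unbounded face.* A path from the curl to $\infty$ avoiding $K$ lifts to paths ending at poles of $p_j$. So each lifted curl is added in a face of winding number $0$, or possibly $\nu$ when $j=B$. By Lemma 1, $\mathcal J_0,\mathcal J_E,\mathcal J_M$ are unchanged and $\mathcal J_B$ changes by a multiple of $2n$. The number $n$ is unchanged.

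*A collision* in a small disc $D$ about a center $P$. The old and new arcs differ by a loop winding twice about $P$, so their lifts have the same endpoints. Thus $\Gamma_j$ and $W_j$ change only in the small discs forming $p_j^{-1}(D)$. In particular, $n$ and the values of $F_j$ on the old faces are unchanged. The face that loses $P$ gains a coherent corner, so every old face keeps its weight $\mu$. The new face has $\mu=1-\frac12-\frac12=0$. By (4), each $\mathcal J_j$ is unchanged. ∎

## 5. The relations: proof of (b)

**Lifts that cover $K$ twice.** Let $j\in\{E,M,B\}$, and suppose that $K$ does not lift to a closed loop under $p_j$. Then $\Gamma_j$ is the whole preimage of $K$. We have $W_j=W_0\circ p_j$, since both sides vanish at $\infty$ and have the same jumps across $\Gamma_j$. So $F_j=2F_0$, and (4) gives
$$\mathcal J_j=2\mathcal J_0-1 .$$
For $j=B$ we also get $n=|W_0(\infty)|=0$. This proves all the equalities in the table.

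**Parities.** For an integer $x$, the number $x^2/2$ is $0$ or $\frac12$ modulo $2$ according as $x$ is even or odd. Since $J^+$ is even, this gives the column for $\mathcal J_0$.

In the second row, (3) shows that the values of $W_M$ at the two preimages of $E$ add up to $w_E$. Exactly one of them is therefore odd, and $\mathcal J_M\equiv\frac12\pmod2$. The third row is symmetric.

In the first and last rows, (3) applied to $p_B$ gives
$$w_E=2W_B(-1)-W_B(0),\qquad w_M=2W_B(1)-W_B(0). \tag{5}$$
Hence $n\equiv w_E\pmod 2$.

**The first row.** Here $W_B(0)=2m$ is even, so $\Gamma_B$ has a closed square root $\Gamma_L$. It is a lift of $K$ under $p_L$, and $W_L(0)=m$. We have $p_L=p_j\circ\pi_j$ for
$$\pi_E(u)=\frac{u+u^{-1}}{\sqrt2},\qquad \pi_M(u)=\frac{u-u^{-1}}{\sqrt2},\qquad \pi_B(u)=u^2,$$
so we may take $\Gamma_j=\pi_j\circ\Gamma_L$.

The fiber of $p_L$ over a point $q\in\mathbb C\setminus K$ has the form $u,\,-u,\,1/u,\,-1/u$. Let $a,b,c,d$ be the values of $W_L$ at these points, in this order. By (3),
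$$\begin{aligned}
F_0(q)&=(a+b+c+d-2m)^2,\\
F_E(q)&=(a+c-m)^2+(b+d-m)^2,\\
F_M(q)&=(a+d-m)^2+(b+c-m)^2,\\
F_B(q)&=(a+b)^2+(c+d)^2,\\
F_L(q)&=a^2+b^2+c^2+d^2 .
\end{aligned}$$
Expanding gives $F_E+F_M+F_B=F_0+2F_L$. By (4),
$$\mathcal J_E+\mathcal J_M+\mathcal J_B=\mathcal J_0+2\mathcal J_L. \tag{6}$$
Now $\mathcal J_0$ is even and $\mathcal J_L=J^+(\Gamma_L)-m^2\equiv m\pmod2$. Therefore
$$\mathcal J_0+\mathcal J_E+\mathcal J_M+\mathcal J_B=2\mathcal J_0+2\mathcal J_L\equiv2m\equiv n\pmod 4 .$$
Since $4$ divides $2n$, we may replace $\mathcal J_B$ by $\mathcal J_{E,M}$ here.

Finally, at $q=M$ we can take $u=1$, so $a=c$ and $b=d$. Hence
$$\mathcal J_E=J^+(\Gamma_E)+\tfrac12(2a-m)^2+\tfrac12(2b-m)^2\equiv m\equiv \tfrac n2\pmod2.$$
The same argument at $q=E$, with $u=i$, $a=d$ and $b=c$, applies to $\mathcal J_M$. ∎

## 6. Realization: proof of (c)

**The homotopy class.** Loops with the prescribed $w_E,w_M,n$ exist. If $w_E+w_M$ is odd, any loop with these winding numbers will do. Otherwise take a loop with winding numbers $n$, $\frac12(w_E+n)$, $\frac12(w_M+n)$ about $0,-1,1$, apply $p_B$, and use (5). Fix any free homotopy class with the prescribed $w_E,w_M,n$, and a curve $K$ in it.

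Let $I$ be the set of $j\in\{0,E,M,B\}$ for which $\Gamma_j$ covers $K$ once. In the four rows of the table, $I$ is $\{0,E,M,B\}$, $\{0,M\}$, $\{0,E\}$ and $\{0,B\}$. The remaining invariants equal $2\mathcal J_0-1$, so it suffices to realize the vector $\mathbf J=(\mathcal J_j)_{j\in I}$. If $B\in I$, take any representative of the prescribed $\mathcal J_{E,M}$ as the target for $\mathcal J_B$.

**The lattice.** Define the *type* $t\in\{0,1\}^I$ of a double point $v$ of $K$ by setting $t_j=1$ if $\Gamma_j$ has a double point over $v$. This happens exactly when a subloop of $K$ cut off by $v$ lifts to a closed loop under $p_j$. (For one center, compare the even and odd double points of [M].)

According as the winding numbers of this subloop about $(E,M)$ are $(0,0)$, $(0,1)$, $(1,0)$ or $(1,1)$ modulo $2$, the type is the restriction to $I$ of
$$\mathbf 1=(1,1,1,1),\qquad(1,1,0,0),\qquad(1,0,1,0),\qquad(1,0,0,1).$$
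Let $\Lambda\subset\mathbb Z^I$ be the group generated by these restrictions. If $|I|=2$, then $\Lambda=\mathbb Z^2$. If $|I|=4$, then $\Lambda$ consists of all vectors with even coordinate sum. Indeed, the last three generators clear the last three coordinates, and their sum minus $\mathbf 1$ is $(2,0,0,0)$.

In either case, (b) shows that the target differs from $\mathbf J(K)$ by an element of $2\Lambda$. This holds for every curve in our class.

**Preparing the curve.** For each of the four parity pairs, choose a loop in $\mathbb C\setminus\{E,M\}$ with those winding parities, based at a simple point of $K$. Push a thin finger of $K$ along this loop, in general position, until its tip crosses $K$ next to the base point. The resulting double point cuts off a subloop with the chosen parities. Crossings made on the way do no harm. Now $K$ has double points of every type.

Next add a left curl, and a second left curl on the loop of the first. Finally, add curls elsewhere until the rotation number is $r$. The homotopy class has not changed. It remains to show that we can add any element of $2\Lambda$ to $\mathbf J(K)$ while keeping $r$ and the homotopy class.

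**Adding two curls.** For a simple point $x$ of $K$ and $j\in I$, let $\ell_j(x)$ be the value of $W_j$ just to the left of the point of $\Gamma_j$ over $x$. This defines a vector $\ell(x)\in\mathbb Z^I$.

Add a small left curl at $x$ and a small right curl at another simple point $y$. This preserves $r$ and the homotopy class. Each $\Gamma_j$ with $j\in I$ acquires one curl of each kind, so Lemma 1 gives
$$\tfrac12\,\Delta\mathbf J=\ell(y)-\ell(x)-\mathbf 1. \tag{7}$$
We have three ways to choose $x$ and $y$.

* Take them on the same edge. Then (7) equals $-\mathbf 1$.
* Take $x$ just before the nested pair of curls and $y$ on the inner loop. Then $\ell(y)-\ell(x)=2\cdot\mathbf 1$, and (7) equals $+\mathbf 1$.
* Take them on one strand, on opposite sides of a double point of type $t$. Between these points $\Gamma_j$ crosses itself exactly when $t_j=1$. It does so in the same direction as $K$, because $p_j$ preserves orientation. So $\ell(y)-\ell(x)=\pm t$, and (7) equals $\pm t-\mathbf 1$. Exchanging $x$ and $y$ gives both signs.

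A curl changes the lifts and their winding numbers only in small discs. Hence these operations can be repeated at nearby points as often as we like, with the same effects. Sums of the vectors $\pm\mathbf 1$ and $\pm t-\mathbf 1$ exhaust $\Lambda$, so we reach the target. ∎

## 7. The discrepancy with [CFZ]

This section is not needed for the proof. For $w_E$ odd and $w_M$ even, Proposition 6.22 of [CFZ] asserts that $(\mathcal J_0,\mathcal J_M,\mathcal J_{E,M})$ takes every value in $(2\mathbb Z+\frac12)^2\times4\mathbb Z$. By (b), the value $(\frac12,\frac12,4)$, for example, is never taken.

The missing relation can be confirmed independently of Lemma 2. In this case the Birkhoff preimage is a single curve, so a direct self-tangency changes $\mathcal J_0$ by $2$ and $\mathcal J_{E,M}$ by $4$. Thus $\mathcal J_{E,M}-2\mathcal J_0$ is invariant under all regular homotopies in $\mathbb C\setminus\{E,M\}$, as well as under collisions and exterior curls. These moves reduce the curve to a small circle about $E$, by [CFZ, Lemma 5.6], with exterior curls adjusting the rotation number. On that circle the difference is $-1$.

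The error comes from the second assertion of their Lemma 6.16. It is used to separate the two Levi-Civita lifts of an auxiliary curve $K_M$ without direct tangencies, for arbitrarily prescribed $j_M^1=\mathcal J_0(K_M)$ and $j_M^2=\mathcal J_M(K_M)$. The final formulas in the proof of Proposition 6.22 then give
$$\mathcal J_{E,M}-(2\mathcal J_0-1)=2\,(j_M^2-j_M^1).$$
So the separation is possible only when $j_M^1=j_M^2$, and in that case their formulas agree with the table.

## References

[A] V. I. Arnold, *Plane curves, their invariants, perestroikas and classifications*, Adv. Soviet Math. 21 (1994), 33–91.

[CFK] K. Cieliebak, U. Frauenfelder, O. van Koert, *Periodic orbits in the restricted three-body problem and Arnold's $J^+$-invariant*, Regul. Chaotic Dyn. 22 (2017), 408–434.

[CFZ] K. Cieliebak, U. Frauenfelder, L. Zhao, *$J^+$-invariants for planar two-center Stark–Zeeman systems*, Ergodic Theory Dynam. Systems, doi:10.1017/etds.2022.38; arXiv:1910.04570.

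[HK] H. Häußler, S. Kim, *On invariants of families of lemniscate motions in the two-center problem*, arXiv:2505.05052.

[KK] J. Kim, S. Kim, *$J^+$-like invariants of periodic orbits of the second kind in the restricted three body problem*, arXiv:1708.08392.

[L] G. Lemaître, *Regularization of the three body problem*, Vistas in Astronomy 1 (1955), 207–215.

[M] A. Mai, *$J^+$-like invariants under bifurcations*, arXiv:2210.02968.

[P] M. Polyak, *Shadows of Legendrian links and $J^+$-theory of curves*, in: Singularities (Oberwolfach, 1996), Progr. Math. 162, Birkhäuser, 1998.

[V] O. Viro, *Generic immersions of the circle to surfaces and the complex topology of real algebraic curves*, Amer. Math. Soc. Transl. Ser. 2, 173 (1996), 231–252.

[W] H. Whitney, *On regular closed curves in the plane*, Compositio Math. 4 (1937), 276–284.
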